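# Lossy Kernelization via Rooted Cuts: An Approximation Scheme for Unique Label Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Unique Label Cover, every edge of a graph demands that the labels of its endpoints be related by a given permutation of an alphabet $\Sigma$. The goal is to violate as few edges as possible. Lokshtanov, Panolan, Ramanujan, and Saurabh asked for the complexity of approximate kernelization of this problem. We show that it has a randomized polynomial-size approximate kernelization scheme parameterized by the number $k$ of violated edges plus the alphabet size. For every fixed $\varepsilon>0$, an instance can be reduced in polynomial time to one of size $(k+|\Sigma|)^{O(1/\varepsilon^2)}$ while losing only a factor $1+\varepsilon$. The proof repeatedly solves a rooted version of the problem by minimum cuts, until what remains is a multiway cut problem. We also show that $|\Sigma|$ cannot be dropped from the parameter: there is no such scheme for $k$ alone unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

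## 1 Introduction

A preprocessing algorithm tries to shrink a hard instance before a solver sees it. Kernelization asks that the answer be preserved exactly. *Lossy kernelization*, introduced by Lokshtanov, Panolan, Ramanujan, and Saurabh [13], allows a controlled error: a $\beta$-approximate solution of the reduced instance must yield an $\alpha\beta$-approximate solution of the original one. The strongest positive outcome short of an exact kernel is a *polynomial-size approximate kernelization scheme* (PSAKS), which achieves polynomial size for every fixed $\alpha>1$.

The framework is of particular interest for problems that resist constant-factor approximation. Among the open problems in [13] is the complexity of approximate kernelization of Unique Label Cover, the problem behind Khot's Unique Games Conjecture [10].

> **Unique Label Cover**
> **Input:** A graph $G$, an alphabet $\Sigma$, a permutation $\pi_e$ of $\Sigma$ for every edge $e=uv$ (read from $u$ to $v$), and an integer $k$.
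> **Task:** Find an assignment $\varphi\colon V(G)\to\Sigma$ minimizing the number of *violated* edges, which are those with $\pi_e(\varphi(u))\neq\varphi(v)$. Only solutions with at most $k$ violated edges are of interest.

**Earlier work.** Under the Unique Games Conjecture, the problem has no constant-factor approximation. Chitnis et al. [4] proved that it is fixed-parameter tractable in $k+|\Sigma|$ and W[1]-hard in $k$ alone. Iwata, Wahlström, and Yoshida [8] improved the running time to $|\Sigma|^{2k}\cdot n^{O(1)}$.

Kernels are known when the permutations are translations in a group. Kratsch and Wahlström [12] gave a polynomial kernel for each fixed group, with a degree that depends on the group. Wahlström [16] gave a quasipolynomial kernel for arbitrary groups, based on *multicut-mimicking networks*. Eiben, Sharma, and Wahlström [7] recently improved these networks and extended them to vertex cuts, at size $c^{O(\log c)}$ for $c$ terminals.

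In the group case, a cycle can be satisfied either from every starting label or from none. For general permutations this depends on the label, which is the main new difficulty. To our knowledge, no kernel of size polynomial in $k+|\Sigma|$ was known for any constant approximation ratio.

**Rooted problems.** Rooted problems also appear in the work of Jansen and Verhaegh [9] on essential vertices, a notion due to Bumpus, Jansen, and de Kroon [3]. They show that Vertex Multicut becomes easy to approximate when all obstacles pass through one undeletable vertex. Doubling a fractional solution gives a fractional separator, and Menger's theorem makes it integral. So either the root admits a small separator, or no cheap solution avoids it. They use the second outcome to identify vertices of an optimal solution.

We use a similar dichotomy with a vertex-label pair as the root. Either the label extends to a consistently labeled region with at most $2k$ boundary edges, or no solution of cost at most $k$ uses it. Our algorithm exploits the *first* outcome. A maximal region of this kind always touches a violated edge of every cheap solution that uses the root. Choosing roots by maximum flows turns this into steady progress against an unknown optimal solution.

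**Our results: Upper bounds.** Our main result (Theorem 4.8) is a randomized PSAKS of size $(k+|\Sigma|)^{O(1/\varepsilon^2)}$. The exponent does not depend on the alphabet. The scheme computes a set $Z$ of that many edges such that some $(1+\varepsilon)$-approximate assignment violates only edges of $Z$ (Theorem 4.7). In the language of [3, 9], the set $Z$ contains all $(1+\varepsilon)$-essential edges.

The proof has two parts. Lemma 4.1 uses rooted cuts to reduce the problem to multiway cut at a loss of $1+\varepsilon$. Theorem 4.2 then finds a set of polynomial size that contains a $(1+\varepsilon)$-approximate multiway cut for every partition of the terminals. The exact networks of [7, 16] are too large for this purpose. At polynomial size, the ratio obtained in [16] is $2$.

**Our results: Lower bounds.** For the parameter $k$ alone, we show that some constant ratio $\alpha>1$ cannot be achieved at polynomial size unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ (Theorem 5.1). The existence of a PSAKS is thereby decided for both parameterizations.

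**Organization.** Section 2 collects notation and the results we cite. Section 3 develops the rooted problem. The kernel is constructed in Section 4 and the lower bound is proved in Section 5. Section 6 lists open questions.

## 2 Preliminaries

**Graph notation.** Graphs are undirected unless stated otherwise and may have parallel edges. For a vertex set $S$, let $\partial(S)$ be the set of edges with exactly one endpoint in $S$, and let $\delta(S)=|\partial(S)|$. The function $\delta$ is submodular:
$$\delta(A\cap B)+\delta(A\cup B)\le\delta(A)+\delta(B).$$
A partition of the vertex set *cuts* the edges whose endpoints lie in different parts. Parts may be empty.

We write $\operatorname{cost}(\varphi)$ for the number of edges violated by $\varphi$, and $\mathrm{opt}$ for the minimum cost. An edge $e$ can be replaced by a path of three edges, one carrying $\pi_e$ and two carrying the identity. This preserves $\mathrm{opt}$, and assignments transfer back at no extra cost. We may therefore assume that the input has no loops, and we may use loops in the output. We also assume $k\ge1$ and $|\Sigma|\geq 2$.

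**Approximate kernels.** Following [13], the *value* of an assignment is $\min\{\operatorname{cost}(\varphi),k+1\}$. An *$\alpha$-approximate kernel* consists of two polynomial-time algorithms. The first maps an instance $(I,k)$ to an instance $(I',k')$. The second turns any assignment for $I'$ whose value is within a factor $\beta$ of optimal into an assignment for $I$ whose value is within a factor $\alpha\beta$ of optimal. The *size* of the kernel is a bound on $|I'|+k'$.

**Matroid tools.** Our only use of randomness is in the following two results. In both, the error probability can be made at most $2^{-N}$ in time polynomial in $N$ and the input size.

**Theorem 2.1** (representation of gammoids, see [15]). *Let $D$ be a digraph and $T\subseteq V(D)$. In randomized polynomial time one can compute a prime field $\mathbb F$ with more than $|V(D)|$ elements and vectors $x(u)\in\mathbb F^{|T|}$ for $u\in V(D)$ with the following property. The vectors of a set $\Gamma\subseteq V(D)$ are linearly independent if and only if there are $|\Gamma|$ vertex-disjoint paths from $T$ to $\Gamma$. Paths of length zero are allowed.*

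**Theorem 2.2** (cut covering [12]). *Let $G$ be a graph and $X\subseteq V(G)$. In randomized polynomial time one can compute a set $Z\supseteq X$ of $O(|X|^3)$ vertices such that, for all $A,B,Y\subseteq X$, it contains a minimum $(A,B)$-vertex cut of $G-Y$. Such a cut may intersect $A\cup B$.*

## 3 Rooted cuts for Unique Label Cover

This section introduces the rooted problem and the measure of progress that drives our algorithm. We fix an instance and the integer $k$.

The *lift* $\hat G$ has vertex set $V(G)\times\Sigma$. For each edge $e=uv$ and each $\sigma\in\Sigma$, it has an edge between $(u,\sigma)$ and $(v,\pi_e(\sigma))$, which *lies over* $e$. We call $(v,\sigma)$ a *copy* of $v$. A vertex set of $\hat G$ is *consistent* if it contains at most one copy of each vertex. An assignment $\varphi$ gives the consistent set $\hat\varphi=\{(v,\varphi(v)):v\in V(G)\}$. Each violated edge contributes two boundary edges, so
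$$\delta(\hat\varphi)=2\operatorname{cost}(\varphi).$$

For $F\subseteq E(G)$, let $\hat G_F$ be the lift of $G-F$. Every edge lifts to a perfect matching. Hence a component of $\hat G_F$ lies over one component $K$ of $G-F$ and contains the same number of copies of every vertex of $K$. If this number is one, we call the component a *sheet*. The sheets over $K$ are exactly the assignments satisfying all edges of $K$.

Let $M(F)$ be the union of all sheets of $\hat G_F$. This set grows with $F$. Its boundary edges in $\hat G$ all lie over $F$, so $\delta(M(F))\le|\Sigma||F|$.

An *$F$-block at* a vertex $r$ of $\hat G$ is an inclusion-maximal set $S\ni r$ that is consistent, is connected in $\hat G_F$, and has at most $2k$ boundary edges in $\hat G_F$. Blocks can be found by minimum cuts. The cut formulation below is the one used by Iwata, Wahlström, and Yoshida [8].

**Lemma 3.1.** *In polynomial time one can find an $F$-block at $r$ or conclude that there is none.*

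*Proof.* All boundaries in this proof are taken in $\hat G_F$. We first show how to minimize $\delta$ over the consistent supersets of a consistent set $S_0$. Compute a set $S\supseteq S_0$ of minimum boundary that avoids all other copies of the vertices that have a copy in $S_0$. Every consistent superset of $S_0$ is a candidate in this minimum cut problem.

Obtain $S'$ from $S$ by discarding all copies of each vertex that has at least two copies in $S$. Then $S'$ is consistent and contains $S_0$. We claim that $\delta(S')\le\delta(S)$.

Consider an edge $uv$ of $G-F$, and identify the copies of $u$ and $v$ along its matching. The edge contributes $|S_u\triangle S_v|$ to $\delta(S)$, where $S_u$ and $S_v$ are the sets of copies in $S$. If $S_u=S_v$, the contribution stays zero. If both sets are singletons, it does not change. Otherwise it was at least one and becomes at most one. This proves the claim, so $S'$ is optimal.

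To find a block, apply this to $S_0=\{r\}$. If the minimum exceeds $2k$, there is no block. Otherwise let $S$ be the component of the minimizer that contains $r$. Passing to a component does not increase the boundary. Now repeat the computation with $S_0=S\cup\{y\}$ for every neighbor $y$ of $S$ that keeps the set consistent. Whenever the minimum is at most $2k$, replace $S$ by the component of the minimizer that contains $S_0$. A connected proper superset of $S$ contains a neighbor of $S$, so the final set is maximal. ∎

To *open* a set $R$ of vertices of $\hat G$, we compute an $F$-block at each $r\in R\setminus M(F)$ that has one. We then add to $F$ all edges of $G$ that lie under a boundary edge in $\hat G_F$ of one of these blocks. This adds at most $2k|R|$ edges. Afterwards, every component of the new lift that meets one of the blocks is contained in that block. Hence all the blocks are contained in the new set $M(F)$.

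For an assignment $\varphi$, let $\mu_\varphi(F)$ be the number of edges of $\partial(\hat\varphi)$ that have an endpoint in $M(F)$. This number is nondecreasing in $F$ and is at most $2\operatorname{cost}(\varphi)$.

**Lemma 3.2.** *Suppose that $\operatorname{cost}(\varphi)\le k$ and that $R$ contains a vertex $r\in\hat\varphi\setminus M(F)$. Then opening $R$ puts $r$ into $M(F)$ and strictly increases $\mu_\varphi(F)$.*

*Proof.* Let $C$ be the component of $\hat G_F[\hat\varphi]$ that contains $r$. It is connected and consistent, and its boundary in $\hat G_F$ is a subset of $\partial(\hat\varphi)$. So the boundary has at most $2k$ edges and a block at $r$ exists. Let $S$ be the computed block.

If $S\not\subseteq C$, then $S$, being connected, contains both endpoints of a boundary edge of $C$. If $S\subseteq C$, then $S=C$ by maximality. In that case $C$ has a boundary edge in $\hat G_F$, because otherwise it would be a sheet containing $r$.

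In both cases some edge of $\hat G_F$ belongs to $\partial(\hat\varphi)$ and has an endpoint in $S$. This edge lies in the component of $\hat G_F$ containing $r$, which is not a sheet. So it has no endpoint in $M(F)$ before the opening, and it has one afterwards. ∎

As a first application we obtain a rough solution.

**Lemma 3.3.** *In polynomial time one can either conclude that $\mathrm{opt}>k$, or find a set $W$ of at most $4k^2|\Sigma|$ edges such that $G-W$ is satisfiable.*

*Proof.* Start with $F=\emptyset$. While some component of $G-F$ has no sheet, choose a vertex in it and open the set of its $|\Sigma|$ copies. If $\operatorname{cost}(\varphi)\le k$, then every iteration increases $\mu_\varphi(F)$ by Lemma 3.2. So if more than $2k$ iterations are needed, then $\mathrm{opt}>k$. Otherwise we return $W=F$. ∎

## 4 Positive results

Section 4.1 shows that, after removing polynomially many edges, it suffices to consider assignments that stay within sheets. Such an assignment only chooses a sheet at each vertex, which is a multiway cut problem. Section 4.2 sparsifies multiway cuts, and Section 4.3 assembles the kernel. Throughout, $\varepsilon\in(0,1]$ is fixed.

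### 4.1 Restricting to sheets

Opening every vertex adjacent to $M(F)$ may multiply $|F|$ by a polynomial while increasing $\mu_\varphi$ by only one. To avoid this, we work in phases. Within a phase we only open the ends of a maximum flow from the region that was known when the phase began.

**Lemma 4.1.** *In polynomial time one can either conclude that $\mathrm{opt}>k$, or compute a set $F$ of $(k+|\Sigma|)^{O(1/\varepsilon)}$ edges with the following properties. The instance $G-F$ is satisfiable. Moreover, if $\mathrm{opt}\le k$, then there is an assignment $\psi$ with $\hat\psi\subseteq M(F)$ and $\operatorname{cost}(\psi)\le(1+\varepsilon)\mathrm{opt}$.*

*Proof.* We describe the algorithm first. Let $W$ be given by Lemma 3.3. Set $F=W$, open the set of all copies of endpoints of edges in $W$, and call the result $F_0$. Then perform $h=\lceil2/\varepsilon\rceil$ phases, and let $F_g$ denote the set $F$ at the end of phase $g$. Phase $g$ consists of $2k+1$ rounds of the following form.

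1. Compute a maximum family $\mathcal P$ of edge-disjoint paths in $\hat G$ from $M(F_{g-1})$ to the complement of the current set $M(F)$. Truncate the paths so that only their last vertices lie outside $M(F)$.
2. Open the set of last vertices of these paths.

The output is $F_h$. In every round of phase $g$ we have $|\mathcal P|\le\delta(M(F_{g-1}))\le|\Sigma||F_{g-1}|$. Hence
$$|F_g|\le\bigl(1+2k(2k+1)|\Sigma|\bigr)\,|F_{g-1}|,$$
which gives the size bound. Since $W\subseteq F_h$, the instance $G-F_h$ is satisfiable.

Now let $\varphi$ be optimal and suppose that its cost is at most $k$. Because $\mu_\varphi\le2\,\mathrm{opt}$, some phase $g$ satisfies
$$\mu_\varphi(F_g)-\mu_\varphi(F_{g-1})\le 2\,\mathrm{opt}/h\le\varepsilon\,\mathrm{opt}.\tag{1}$$
By Lemma 3.2, every round in which some path ends in $\hat\varphi$ increases $\mu_\varphi$. So phase $g$ has a round in which no path ends in $\hat\varphi$. Let $F$ and $\mathcal P$ be the edge set at the start of that round and the path family computed in it.

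By Menger's theorem there is a set $N$ with $M(F_{g-1})\subseteq N\subseteq M(F)$ and $\delta(N)=|\mathcal P|$. Each path of $\mathcal P$ uses exactly one edge of $\partial(N)$, and each edge of $\partial(N)$ is used by exactly one path.

**Claim.** *At most $\varepsilon\,\mathrm{opt}$ edges of $\partial(N)$ have both endpoints in $\hat\varphi$.*

Take such an edge and follow its path onward. The path ends outside $\hat\varphi$, so it later uses an edge $f\in\partial(\hat\varphi)$. Both endpoints of $f$ lie outside $N$, and hence outside $M(F_{g-1})$. The first endpoint of $f$ is not the last vertex of the path, so it lies in $M(F)\subseteq M(F_g)$. Thus $f$ is counted by the left-hand side of (1). Different paths give different edges $f$, which proves the claim.

Let $\varphi_0$ satisfy $G-W$, so that $\hat\varphi_0\subseteq M(W)$. Call a vertex $v$ *kept* if $(v,\varphi(v))\in N$. Define $\psi(v)=\varphi(v)$ for kept vertices and $\psi(v)=\varphi_0(v)$ for the others. Then $\hat\psi\subseteq M(F_h)$. By Lemma 3.2 and the definition of $F_0$, all endpoints of edges in $W$ are kept.

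It remains to bound the cost. An edge with two kept endpoints is violated by $\psi$ only if it is violated by $\varphi$. An edge with no kept endpoint is not in $W$, so $\psi$ satisfies it. Finally, an edge with exactly one kept endpoint is either violated by $\varphi$ or lies under an edge counted in the claim. Hence $\operatorname{cost}(\psi)\le(1+\varepsilon)\mathrm{opt}$. ∎

### 4.2 Covering multiway cuts

In this subsection $H$ is a graph with a set $T$ of $c\ge2$ *terminals*. Every terminal has degree one, and its neighbor is not a terminal. Edges that are not incident with a terminal are called *inner*. A *multiway cut* for a partition of $T$ is an edge set whose removal leaves no path between different classes.

**Theorem 4.2.** *In randomized polynomial time one can compute a set $Z\subseteq E(H)$ of size $c^{O(1/\varepsilon)}$ such that, for every partition of $T$, the set $Z$ contains a multiway cut of at most $1+\varepsilon$ times the minimum size.*

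The plan is to merge the classes into $s=O(1/\varepsilon)$ random groups. Cuts between a constant number of groups can be preserved exactly. We then show that separating the classes within each group is cheap.

For $S\subseteq V(H)$, consider the supersets of $S$ that contain the same terminals as $S$ and, subject to this, minimize $\delta$. By submodularity there is a unique maximal one, which we denote by $\operatorname{cl}(S)$. A set $Q$ is *closed* if every proper superset with the same terminals has a larger boundary. Every set $\operatorname{cl}(S)$ is closed.

The operator is also monotone. Indeed, let $S\subseteq S'$. Then $\delta(\operatorname{cl}(S)\cap\operatorname{cl}(S'))\ge\delta(\operatorname{cl}(S))$, so $\delta(\operatorname{cl}(S)\cup\operatorname{cl}(S'))\le\delta(\operatorname{cl}(S'))$. By maximality, $\operatorname{cl}(S)\subseteq\operatorname{cl}(S')$.

**Separating the groups.** The next two lemmas follow the irrelevant-vertex argument of Kratsch and Wahlström [12], which relies on the pushing technique of Marx [14]. What we add is that the argument also preserves optima whose parts are confined to prescribed closed sets.

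**Lemma 4.3.** *For fixed $s$, one can mark at most $c^{s+1}$ inner edges in randomized polynomial time such that the following holds. If $Q_1,\dots,Q_s$ are closed and at most $c$ inner edges belong to none of the graphs $H[Q_i]$, then all of these edges are marked.*

*Proof.* Build a digraph $D$ whose nodes are the terminals, the edges of $H$, and an extra node $e^*$ for each inner edge $e$. Each terminal has an arc to its edge. Distinct edges that share an endpoint have arcs in both directions. Every edge that shares an endpoint with an inner edge $e$, including $e$ itself, has an arc to $e^*$. Let $x(\cdot)$ be the vectors given by Theorem 2.1 for the source set $T$.

Let $Q$ be closed, let $\Gamma=\partial(Q)\cup(T\cap Q)$, and let $U_Q$ be the span of the vectors of $\Gamma$. We claim that $x(e^*)\in U_Q$ if and only if both endpoints of $e$ lie in $Q$.

Suppose that both endpoints lie in $Q$. Then every path in $D$ from $T$ to $e^*$ meets $\Gamma$. So every node set that separates $T$ from $\Gamma$ also separates $T$ from $e^*$. By Menger's theorem, adding $e^*$ to $\Gamma$ does not increase the rank.

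Suppose instead that $e$ has an endpoint $u\notin Q$. We show that $\Gamma\cup\{e^*\}$ is independent. If it is not, then some set of at most $|\Gamma|$ nodes meets all paths from $T$ to $\Gamma\cup\{e^*\}$. This separator contains $T\cap Q$, and we may replace every other terminal in it by its edge. Let $Y$ be the rest of the separator, so that $|Y|\le\delta(Q)$.

Let $O$ be the set of vertices reachable from $T\setminus Q$ in $H-Y$. No edge of $\partial(Q)\setminus Y$ is incident with $O$, because such an edge would be reachable in $D$ while avoiding the separator. Hence $Q'=V(H)\setminus O$ contains $Q$. It has the same terminals as $Q$, and $\partial(Q')\subseteq Y$. Since $Q$ is closed, we get $Q'=Q$ and $Y=\partial(Q)$. But then $e^*\notin Y$ and $u\in O$, so $e^*$ is reachable while avoiding the separator. This contradiction proves the claim.

Choose distinct scalars $\xi_e\in\mathbb F$ for the inner edges and define
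$$\Phi(e)=x(e^*)^{\otimes s}\otimes(1,\xi_e,\dots,\xi_e^{c-1}).$$
These vectors lie in a space of dimension $c^{s+1}$. Mark a set of edges whose vectors form a basis of their span.

Let $B$ be the set of inner edges that belong to no $H[Q_i]$, suppose that $|B|\le c$, and let $e\in B$. For each $i$, the claim gives a linear functional that vanishes on $U_{Q_i}$ but not on $x(e^*)$. There is also a polynomial of degree less than $c$ that vanishes at $\xi_f$ for all $f\in B\setminus\{e\}$ but not at $\xi_e$. The tensor product of these $s+1$ functionals is nonzero on $\Phi(e)$ and zero on all other vectors $\Phi(f)$. So $e$ belongs to every basis. ∎

Let $Q_1,\dots,Q_s$ be closed sets whose intersections with $T$ partition $T$. A partition $(R_1,\dots,R_s)$ of $V(H)$ is *feasible* for them if $R_i\subseteq Q_i$ for all $i$. It is *optimal* if it cuts the fewest edges among the feasible partitions.

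**Lemma 4.4.** *For fixed $s$, one can compute in randomized polynomial time a set $Z_1$ of at most $c+c^{s+1}$ edges, including all terminal edges, with the following property. For all such $Q_1,\dots,Q_s$, if some feasible partition cuts at most $c$ edges, then some optimal partition cuts only edges of $Z_1$.*

*Proof.* Start with $H'=H$ and apply Lemma 4.3 to $H'$. If some inner edge is unmarked, contract one such edge, delete any loops, and repeat. Let $Z_1$ be the edge set of the final graph. We identify vertex sets of $H'$ with the corresponding subsets of $V(H)$, which preserves $\delta$.

Fix $Q_1,\dots,Q_s$. We show that throughout the process, some optimal partition consists of vertex sets of $H'$. We use the following observation. If a part $R_j$ is enlarged to $R'$ and the new vertices are removed from the other parts, then the number of cut edges increases by at most $\delta(R')-\delta(R_j)$. This holds because the edges of $\partial(R_j)$ were cut before, and each edge cut afterwards either lies in $\partial(R')$ or was cut before and avoids $R'$.

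Let $(R_i)$ be an optimal partition consisting of vertex sets of $H'$, and let $e$ be the edge about to be contracted. Let $\bar R_i$ be the closure of $R_i$ in $H'$. An inner edge that belongs to no $H'[\bar R_i]$ is cut by the partition, so there are at most $c$ such edges. As $e$ is unmarked, both its endpoints lie in some $\bar R_j$. Note that $\delta(\bar R_j)\le\delta(R_j)$.

Suppose that $\bar R_j\not\subseteq Q_j$. The two sets contain the same terminals and $Q_j$ is closed in $H$, so $\delta(\bar R_j\cup Q_j)>\delta(Q_j)$. Submodularity gives
$$\delta(\bar R_j\cap Q_j)<\delta(\bar R_j)\le\delta(R_j).$$
Enlarging $R_j$ to $\bar R_j\cap Q_j$ then yields a feasible partition of $V(H)$ with fewer cut edges, which is impossible.

Hence $\bar R_j\subseteq Q_j$. Enlarging $R_j$ to $\bar R_j$ gives an optimal partition that consists of vertex sets of $H'$ and does not cut $e$. ∎

**Separating within the groups.** We next need an uncrossing inequality. Its proof combines a random threshold with the random-order rounding familiar from min-wise hashing [2] and from Kleinberg and Tardos [11].

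**Lemma 4.5.** *Let $(R_a)_{a\in A}$ be sets covering $V(H)$, and let $L_m$ be the set of vertices that lie in at least $m$ of them. There is a partition $(P_a)_{a\in A}$ of $V(H)$ in which every vertex that lies only in $R_a$ belongs to $P_a$, and whose number $z$ of cut edges satisfies*
$$2z+\sum_{m\ge8}\delta(L_m)\le\sum_{a\in A}\delta(R_a).$$

*Proof.* Let $B(v)=\{a:v\in R_a\}$ and fix $a_0\in A$. Choose a uniformly random linear order of $A$ and, independently, a uniform threshold $\theta\in\{4,5,6,7\}$. Put $v$ into $P_{a_0}$ if $|B(v)|\ge\theta$. Otherwise put it into the part indexed by the first element of $B(v)$. We prove the inequality in expectation, one edge at a time.

Consider an edge $uv$ with $|B(u)|\le|B(v)|$. Let $d=|B(u)\triangle B(v)|$, which is its contribution to the right-hand side, and let $w=|B(u)\cup B(v)|$. Among the integers $m$ with $|B(u)|<m\le|B(v)|$, let $i$ count those in $\{4,\dots,7\}$ and let $j$ count those that are at least $8$. Then $i+j\le d$, and the edge contributes $j$ to the sum on the left. If $p$ is the probability that the edge is cut, then
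$$p\le \frac i4+\Pr[\theta>|B(v)|]\cdot\frac dw .$$
We must show that $2p+j\le d$. This is clear for $d=0$, so assume $d>0$ and hence $w\ge2$.

- If $|B(v)|\le3$, then $i=j=0$ and $p\le d/2$.
- If $4\le|B(v)|\le7$, then $j=0$ and $w\ge4$, so $p\le i/4+d/4\le d/2$.
- If $|B(v)|\ge8$, then $p\le i/4$, so $2p+j\le i+j\le d$. ∎

Now fix a partition $(T_1,\dots,T_\ell)$ of $T$, and let $\kappa\le c$ be the minimum size of a multiway cut for it. Fix a partition $(C_1,\dots,C_\ell)$ of $V(H)$ with $T_a\subseteq C_a$ that cuts $\kappa$ edges. For $J\subseteq[\ell]$, write $T_J$ and $C_J$ for the corresponding unions, and put
$$Q_J=\operatorname{cl}(C_J),\qquad b(J)=\sum_{a\in J}\delta(C_a).$$
Note that $b([\ell])=2\kappa$ and $\delta(Q_J)\le\delta(C_J)\le b(J)$. For $a\notin J$, let $\lambda(a,J)$ be the minimum number of edges separating $T_a$ from $T_J$ in $H[Q_{J\cup\{a\}}]$.

**Lemma 4.6.** *For every $J\subseteq[\ell]$ we have $\sum_{a\notin J}\lambda(a,J)\le63\,b(J)$.*

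*Proof.* Let $A=[\ell]\setminus J$. Each term is at most $\delta(C_J)\le b(J)$, so we may assume that $|A|\ge8$. Put $Q=Q_J$ and $R_a=Q_{J\cup\{a\}}$ for $a\in A$. These sets cover $V(H)$, and each contains $Q$ by monotonicity. By the definition of the closure, $\delta(R_a)\le\delta(Q\cup C_a)\le\delta(Q)+\delta(C_a)$. Therefore
$$\sum_{a\in A}\delta(R_a)\le|A|\,\delta(Q)+2\kappa-b(J).\tag{2}$$

Apply Lemma 4.5. For $a\in A$, the terminals of $T_a$ lie only in $R_a$, so they belong to $P_a$. The parts $P_a\setminus C_J$ for $a\in A$, together with the parts $C_a$ for $a\in J$, separate all classes. They cut at most $z+b(J)$ edges, so $z\ge\kappa-b(J)$.

For $8\le m\le|A|$, the set $L_m$ contains $Q$ and has the same terminals as $Q$. Hence $\delta(L_m)\ge\delta(Q)$. Using this for $m\geq 9$ gives
$$\sum_{a\in A}\delta(R_a)\ge2\kappa-2b(J)+\delta(L_8)+(|A|-8)\,\delta(Q).\tag{3}$$
Comparing (2) and (3), we find $\delta(L_8)\le8\delta(Q)+b(J)\le9b(J)$.

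The set $L_8$ contains $T_J$ and avoids $T_a$. So the edges of $\partial(L_8)$ inside $R_a$ separate $T_a$ from $T_J$ in $H[R_a]$. Every edge of $\partial(L_8)$ has an endpoint that lies in at most seven of the sets $R_a$. Thus $\sum_{a\in A}\lambda(a,J)\le7\delta(L_8)\le63\,b(J)$. ∎

*Proof of Theorem 4.2.* Let $s=\lceil126/\varepsilon\rceil+1$ and compute $Z_1$ by Lemma 4.4. Apply Theorem 2.2 to the line graph of $H$ with $X=Z_1$, and output the resulting set $Z$. Its size is $O(c^{3s+3})$.

Fix a partition of $T$ and use the notation above. For the analysis, place each $a\in[\ell]$ independently and uniformly into one of $s$ groups $J_1,\dots,J_s$. Let $J(a)$ be the set of other members of the group of $a$.

Let $J$ be a random set that contains each element of $[\ell]$ independently with probability $1/s$. Conditioned on $a\notin J$, it has the same distribution as $J(a)$. By Lemma 4.6,
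$$\mathbb E\sum_{a}\lambda(a,J(a))=\frac{s}{s-1}\,\mathbb E\sum_{a\notin J}\lambda(a,J)\le\frac{s}{s-1}\cdot63\cdot\frac{2\kappa}{s}\le\varepsilon\kappa .$$
Fix a grouping for which the sum is at most $\varepsilon\kappa$.

The partition $(C_{J_1},\dots,C_{J_s})$ is feasible for the closed sets $Q_{J_1},\dots,Q_{J_s}$ and cuts at most $\kappa\le c$ edges. By Lemma 4.4 there is a feasible partition $(R_i)$ whose set $Y$ of cut edges satisfies $Y\subseteq Z_1$ and $|Y|\le\kappa$.

Let $a\in J_i$. In $H-Y$, every path starting in $T_a$ stays inside $R_i\subseteq Q_{J_i}$. Hence $T_a$ can be separated from all other terminals in $H-Y$ by at most $\lambda(a,J(a))$ edges. Since $Z_1$ contains $Y$ and all terminal edges, Theorem 2.2 guarantees that $Z$ contains a minimum such cut. As in the isolating-cut algorithm of [5], the union of these cuts with $Y$ is a multiway cut. It lies in $Z$ and has at most $(1+\varepsilon)\kappa$ edges. ∎

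### 4.3 The kernel

We now combine the two preceding subsections.

**Theorem 4.7.** *In randomized polynomial time one can either conclude that $\mathrm{opt}>k$, or compute a set $Z\subseteq E(G)$ of size $(k+|\Sigma|)^{O(1/\varepsilon^2)}$ with the following properties. The instance $G-Z$ is satisfiable. Moreover, if $\mathrm{opt}\le k$, then some assignment of cost at most $(1+\varepsilon)\mathrm{opt}$ violates only edges of $Z$.*

*Proof.* Let $\eta=\varepsilon/3$, so that $(1+\eta)^2\le1+\varepsilon$. Compute $F$ by Lemma 4.1 with accuracy $\eta$. If $F=\emptyset$, the instance is satisfiable and we return $Z=\emptyset$.

Otherwise, obtain $H$ from $G-F$ as follows. For every $e\in F$ and each endpoint $u$ of $e$, attach a new pendant terminal $t_{e,u}$ to $u$. Let $Z_H$ be given by Theorem 4.2 with accuracy $\eta$, and output $Z=F\cup(Z_H\cap E(G))$. There are $2|F|$ terminals, so the size bound holds.

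Suppose that $\mathrm{opt}\le k$ and let $\psi$ be the assignment from Lemma 4.1. Associate with each vertex $v$ the sheet of $\hat G_F$ that contains $(v,\psi(v))$. Associate with $t_{e,u}$ the sheet of $u$, and partition the terminals according to their sheets.

Let $X_0$ be the set of edges of $G-F$ violated by $\psi$. These are exactly the edges of $H$ whose endpoints have different sheets, so $X_0$ is a multiway cut. Hence $Z_H$ contains a multiway cut $X$ with $|X|\le(1+\eta)|X_0|$.

Give each component of $H-X$ the common sheet of its terminals. If it has no terminal, give it any sheet over the component of $G-F$ that contains it. Reading off labels from these sheets defines an assignment $\chi$.

The assignment $\chi$ satisfies every edge of $G-F$ outside $X$, so it violates only edges of $Z$. If $e\in F$ and neither of its two pendant edges belongs to $X$, then $\chi$ agrees with $\psi$ on both endpoints of $e$. Consequently,
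$$\operatorname{cost}(\chi)\le|X|+\bigl(\operatorname{cost}(\psi)-|X_0|\bigr)\le(1+\eta)\operatorname{cost}(\psi)\le(1+\varepsilon)\mathrm{opt}.\qquad∎$$

Contracting everything outside $Z$ gives our main result.

**Theorem 4.8.** *For every fixed $\varepsilon\in(0,1]$, Unique Label Cover has a randomized $(1+\varepsilon)$-approximate kernel of size $(k+|\Sigma|)^{O(1/\varepsilon^2)}$. Its error probability is exponentially small in the input length.*

*Proof.* Apply Theorem 4.7. If it reports that $\mathrm{opt}>k$, then all assignments have the optimal value $k+1$, and we output a trivial instance.

Otherwise, consider the components $K$ of $G-Z$ that are incident with an edge of $Z$. For each of them choose a representative $v_K$ and a spanning tree. For $u\in K$, let $\rho_u$ be the composition of the permutations along the tree path from $v_K$ to $u$. Let $\Lambda_K$ be the set of labels $\sigma$ for which $(v_K,\sigma)$ lies in a sheet of $\hat G_Z$.

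A component over $K$ that is not a sheet contains at least two copies of $v_K$. So $|\Sigma\setminus\Lambda_K|\ne1$, and there is a permutation $\tau_K$ whose set of fixed points is exactly $\Lambda_K$.

The reduced instance $I'$ has the representatives as its vertices, the alphabet $\Sigma$, and the same integer $k$. Every edge $e=uv\in Z$ becomes an edge between the representatives of $u$ and $v$, with permutation $\rho_v^{-1}\circ\pi_e\circ\rho_u$. Each $v_K$ also receives $k+1$ loops with permutation $\tau_K$. The instance has $O(k|Z|)$ edges.

An assignment for $I'$ that satisfies all the added loops extends to an assignment for $G$ of the same cost. To see this, extend it along the trees, and choose any sheet on each component of $G-Z$ that has no representative. Conversely, an assignment for $G$ that violates only edges of $Z$ restricts to an assignment for $I'$ of the same cost.

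It follows that the optimal value of $I'$ is at most $1+\varepsilon$ times that of the input. This uses Theorem 4.7 when $\mathrm{opt}\le k$, and it is immediate otherwise.

It remains to lift solutions. An assignment for $I'$ of cost at most $k$ satisfies all the added loops, and we extend it as above. Any other assignment for $I'$ has value $k+1$, and we return an arbitrary assignment. In both cases the value does not increase, so the kernel is $(1+\varepsilon)$-approximate. Theorems 2.1 and 2.2 are invoked polynomially many times, which gives the error bound. ∎

## 5 Hardness results

In this section we show that the size bound in Theorem 4.8 must involve the alphabet. The idea is that a single label can select one of many instances, while all other instances are satisfied for free.

We use two known results. For a graph $G$, let $\operatorname{uncut}(G)$ be the minimum number of monochromatic edges in a 2-coloring of its vertices.

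- The inapproximability of Max Cut in graphs of degree three [1] gives a constant $\gamma>0$ for which the following is NP-hard. Given an $n$-vertex graph $G$ of maximum degree three and an integer $b\le3n/2$, distinguish $\operatorname{uncut}(G)\le b$ from $\operatorname{uncut}(G)>b+\gamma n$.
- Dell and van Melkebeek [6] proved the following for every language $L$ and polynomial $t$. Suppose that a polynomial-time algorithm decides whether at least one of $t(m)$ strings of length at most $m$ belongs to $L$, while sending only $O(t(m)\log t(m))$ bits to a computationally unbounded oracle. Then $L\in\mathrm{coNP/poly}$.

**Theorem 5.1.** *There is a constant $\alpha>1$ such that Unique Label Cover has no $\alpha$-approximate kernel of size polynomial in $k$, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

*Proof.* Let $G_1,\dots,G_t$ be instances of the gap problem with the same $n$ and $b$. Put $\Sigma=[t]\times\{0,1\}$. Let $\pi_i$ be the permutation that swaps $(i,0)$ with $(i,1)$ and fixes all other labels.

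Take the disjoint union of the graphs, and give every edge of $G_i$ the permutation $\pi_i$. Add a vertex $r$. Join every vertex of $G_i$ to $r$ by three edges carrying the identity and three edges carrying $\pi_i$. Set $k=6n$.

**Claim.** *The resulting instance has $\mathrm{opt}=3n+\min_i\operatorname{uncut}(G_i)$.*

For the upper bound, fix an index $p$. Give the label $(p,0)$ to $r$ and to all vertices outside $G_p$. Label $G_p$ with $(p,0)$ and $(p,1)$ according to an optimal 2-coloring. Each vertex of $G_p$ violates three of its edges to $r$. The only other violated edges are the monochromatic edges of $G_p$.

For the lower bound, take any assignment, and let $p$ be the first coordinate of the label of $r$. A vertex of $G_p$ with a different first coordinate violates all six of its edges to $r$. Relabeling it with $(p,0)$ repairs three of them and breaks at most three edges of $G_p$. We may therefore assume that all of $G_p$ has first coordinate $p$. The cost is then at least $3n+\operatorname{uncut}(G_p)$, which proves the claim.

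Let $\alpha=1+\gamma/5$ and suppose that a kernel as in the statement exists. Send the reduced instance, which has $n^{O(1)}$ bits, to the oracle. Lift the optimal assignment that the oracle returns.

Note that $\mathrm{opt}\le k$. If some $G_i$ has $\operatorname{uncut}(G_i)\le b$, the lifted assignment has value at most $\alpha(3n+b)<3n+b+\gamma n$. Otherwise every assignment has value greater than $3n+b+\gamma n$. So the two cases can be distinguished.

Given $t$ instances of Satisfiability of length at most $m$, reduce each to the gap problem. Apply the procedure above separately for each of the $m^{O(1)}$ pairs $(n,b)$. The number of bits sent is bounded by a polynomial in $m$ that does not depend on $t$. Taking $t$ to be a larger polynomial gives $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. ∎

## 6 Conclusion and discussion

Unique Label Cover has a randomized PSAKS for the parameter $k+|\Sigma|$, and it has no PSAKS for $k$ alone unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Rooted problems were used in [3, 9] to certify that an element is essential. Our results show that they are also useful when no such certificate exists, because a maximal rooted solution then reaches part of the unknown optimum.

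Our scheme counts violated edges. The variant in which vertices are deleted remains open. There, one deleted vertex can have many copies on the boundary of the lifted solution, so the counting in Lemma 4.1 loses a factor that depends on $|\Sigma|$.

Two quantitative questions also remain. Can the exponent $O(1/\varepsilon^2)$ be reduced? And for the parameter $k$ alone, Theorem 5.1 excludes only ratios close to one. Is some larger constant ratio achievable at polynomial size?

## References

1. P. Berman and M. Karpinski. On some tighter inapproximability results. ICALP 1999.
2. A. Z. Broder, M. Charikar, A. M. Frieze, and M. Mitzenmacher. Min-wise independent permutations. *J. Comput. Syst. Sci.* 60(3), 2000.
3. B. M. Bumpus, B. M. P. Jansen, and J. J. H. de Kroon. Search-space reduction via essential vertices. ESA 2022.
4. R. Chitnis, M. Cygan, M. Hajiaghayi, M. Pilipczuk, and M. Pilipczuk. Designing FPT algorithms for cut problems using randomized contractions. *SIAM J. Comput.* 45(4), 2016.
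5. E. Dahlhaus, D. S. Johnson, C. H. Papadimitriou, P. D. Seymour, and M. Yannakakis. The complexity of multiterminal cuts. *SIAM J. Comput.* 23(4), 1994.
6. H. Dell and D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *J. ACM* 61(4), 2014.
7. E. Eiben, R. Sharma, and M. Wahlström. Quasi-polynomial-sized vertex multicut-mimicking networks and kernelization for Vertex Multiway Cut. arXiv:2611.07880, 2026.
8. Y. Iwata, M. Wahlström, and Y. Yoshida. Half-integrality, LP-branching, and FPT algorithms. *SIAM J. Comput.* 45(4), 2016.
9. B. M. P. Jansen and R. F. A. Verhaegh. Search-space reduction via essential vertices revisited: Vertex Multicut and Cograph Deletion. arXiv:2404.09769, 2024.
10. S. Khot. On the power of unique 2-prover 1-round games. STOC 2002.
11. J. Kleinberg and É. Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. *J. ACM* 49(5), 2002.
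12. S. Kratsch and M. Wahlström. Representative sets and irrelevant vertices: new tools for kernelization. *J. ACM* 67(3), 2020.
13. D. Lokshtanov, F. Panolan, M. S. Ramanujan, and S. Saurabh. Lossy kernelization. STOC 2017. Full version: arXiv:1604.04111.
14. D. Marx. Parameterized graph separation problems. *Theor. Comput. Sci.* 351(3), 2006.
15. D. Marx. A parameterized view on matroid optimization problems. *Theor. Comput. Sci.* 410(44), 2009.
16. M. Wahlström. Quasipolynomial multicut-mimicking networks and kernels for multiway cut problems. *ACM Trans. Algorithms* 18(2), 2022. arXiv:2002.08825.
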